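\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TB}{\mathcal{T}}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\title{The Thurston--Bennequin polytope of a positive link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Thurston--Bennequin numbers, and which self-linking numbers, can be attained simultaneously by the components of a positive link. The answer is given by a flow problem on any positive diagram, and also by the support of link Floer homology. We deduce that, up to translation, every non-empty set of odd vectors which is bounded above and closed under stabilization is the set of self-linking vectors of a link. We also answer two questions of Baader and Ishikawa: the Thurston--Bennequin polytope of a two-component link can have arbitrarily many sides, and it can contain arbitrarily large squares of integer points that no Legendrian representative attains.
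\end{abstract}

\section{Introduction}
The Thurston--Bennequin numbers of the Legendrian representatives of a knot in the standard contact 3-sphere form a half-line of integers. For links there is more to say, because the components compete with each other. Answering a question of Eliashberg, Mohnke \cite{Mohnke} found links whose components cannot all be maximal at once, and he asked what else restricts the distribution of the Thurston--Bennequin number among the components.

Let $L=L_1\cup\dots\cup L_n$ be an ordered, oriented link. For a Legendrian representative $\Lambda$ of $L$, we write $\tb(\Lambda),\rot(\Lambda)\in\Z^n$ for the \emph{vectors} of Thurston--Bennequin and rotation numbers of the knots $\Lambda_1,\dots,\Lambda_n$. Let $\TB(L)\subset\Z^n$ be the set of all the vectors $\tb(\Lambda)$. In the same way, let $\SL(L)\subset(2\Z+1)^n$ be the set of self-linking vectors of the transverse representatives of $L$.

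Baader and Ishikawa \cite{BI} introduced the convex hull $\Delta(L)$ of $\TB(L)$, which they called the \emph{Thurston--Bennequin polytope}. They showed that for a two-bridge link it is cut out by upper bounds on $\tb(\Lambda_1)$, on $\tb(\Lambda_2)$ and on their sum, and that all of its integer points lie in $\TB(L)$. They then asked \cite[Section 2]{BI}:
\begin{enumerate}[(a)]
\item Is the polytope of a two-component link always described by three linear inequalities?
\item Is every integer point of the polytope attained by a Legendrian representative?
\end{enumerate}

We show that both answers are negative, and that the polytope can have any rational shape. Vectors are always compared coordinatewise, and for $V\subset\Z^n$ we put $V\dn=V-\Z^n_{\geq0}$.

\begin{teo}
\label{teo:realization}
For every finite non-empty set $V\subset\Z^n$ there are a positive $n$-component link $L$ and a vector $a\in\Z^n$ such that
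$$\SL(L)=a+2\cdot(V\dn),\qquad\TB(L)=a+(V+V)\dn,\qquad\Delta(L)=a+2\conv(V)-\R^n_{\geq0}\:.$$
\end{teo}

The set $\SL(L)$ is always bounded above, by the Bennequin inequality, and stabilization lowers any chosen coordinate by 2. By Dickson's lemma, a set with these two properties has finitely many maximal elements. Theorem \ref{teo:realization} therefore says that, up to translation, there is no other restriction on $\SL(L)$. In the Legendrian case we obtain the following.

\begin{cor}
\label{cor:BI}
Let $m\geq1$.
\begin{enumerate}[i)]
\item There is a two-component link whose Thurston--Bennequin polytope has exactly $m+2$ sides.
\item There is a two-component link $L$ such that $\Delta(L)$ contains an $m\times m$ square of integer points, none of which is in $\TB(L)$.
\item Let $n\geq2$ and $Q=\{0,\dots,m\}^n$, and let $W\subset Q$ be any non-empty set with $W\dn\cap Q=W$. Then there are an $n$-component link $L$ and $b\in\Z^n$ with $\TB(L)\cap(b+Q)=b+W$.
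\end{enumerate}
\end{cor}

These results come from a computation of $\SL(L)$ and $\TB(L)$ for all positive links. For a split union the two sets are products, so it is enough to treat connected diagrams. In Section \ref{section:flows} we define the \emph{flows} and the \emph{double flows} of a diagram. They are integer-valued functions $k$ on its edges, and each has a cost $\|k\|\in\Z^n_{\geq0}$. Let $w\in\Z^n$ be the vector whose $i$-th entry is the number of self-crossings of $L_i$ in the diagram.

\begin{teo}
\label{teo:positive}
Let $L$ be given by a connected positive diagram with at least one crossing. Then
\begin{align*}
\SL(L)&=\big\{w-\|k\|\::\:k\text{ is a flow}\big\}-2\Z^n_{\geq0}\:,\\
\TB(L)&=\big\{w-\tfrac12\|\kappa\|\::\:\kappa\text{ is a double flow}\big\}\dn=\big\{\tfrac12(s+s')\::\:s,s'\in\SL(L)\big\}\:.
\end{align*}
\end{teo}

The last equality shows that the sum $V+V$ in Theorem \ref{teo:realization} is unavoidable for positive links. We do not decide whether every set $V\dn$ is equal to $\TB(L)$ for some non-positive link.

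Since the sets in Theorem \ref{teo:realization} have holes, linear inequalities cannot give the upper bound in Theorem \ref{teo:positive}. We use the Alexander multi-grading of link Floer homology \cite{OSlinks} instead. Put
$$P(L)=\big\{2s\::\:\HFL(L,s)\neq0\big\}\subset\Z^n,\qquad\ell_i=\lk(L_i,L\setminus L_i),\qquad h=\ell+(1,\dots,1)\:.$$

\begin{prop}
\label{prop:bound}
If $\Lambda$ is a Legendrian representative of any link $L$, then
$$\tb(\Lambda)-\rot(\Lambda)+h\in P(L)\dn\:.$$
\end{prop}

For positive links this turns out to be the only obstruction.

\begin{cor}
\label{cor:norm}
Let $L$ be as in Theorem \ref{teo:positive}. An odd vector $s$ belongs to $\SL(L)$ if and only if $s+h\in P(L)\dn$. If moreover $n\geq2$, then
$$\Delta(L)=\big\{t\in\R^n\::\:p\cdot(t+\ell)\leq x(p)\ \text{ for all }p\in\R^n_{\geq0}\big\}\:,$$
where $x(p)$ is the Thurston norm of the class in $H^1(S^3\setminus L;\R)$ with value $p_i$ on the $i$-th meridian.
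\end{cor}

Besides two-bridge links, the componentwise invariants were known for torus links and for several families of cable links; see Ding and Geiges \cite{DG}, Dalton, Etnyre and Traynor \cite{DET}, and Chatterjee, Etnyre, Min and Rodewald \cite{CEMR}. Positive braid links are treated in \cite{BI}: for them $\TB(L)$ has a single maximal element. The maximum of the \emph{total} Thurston--Bennequin number was found by Tanaka \cite{Tanaka} for positive links and by K\'alm\'an \cite{Kalman} for $+$adequate links. Proposition \ref{prop:bound} is a multi-graded relative of the bound in terms of $\tau$, which is due to Plamenevskaya \cite{Plamenevskaya} for knots and to Cavallo \cite{Cavallo} for the total invariants of a link. As in \cite{OST} and \cite{Cavallo}, the proof uses the canonical cycle of a grid diagram.

The paper is organized as follows. Section \ref{section:flows} defines flows and builds a Legendrian link from each double flow. Section \ref{section:grid} contains the proof of Proposition \ref{prop:bound}. In Section \ref{section:states} we compare $P(L)$ with flows by means of Kauffman states, and we prove Theorem \ref{teo:positive}. Theorem \ref{teo:realization} and the two corollaries are proved in Section \ref{section:applications}.

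\section{Flows on a positive diagram}
\label{section:flows}
\subsection{Definitions}
Let $D\subset\R^2$ be a connected positive diagram of $L$ with at least one crossing. We view it as an oriented 4-valent plane graph, with unbounded face $f_\infty$. An edge has \emph{colour} $i$ if it belongs to $L_i$, and $\delta_1,\dots,\delta_n$ is the standard basis of $\Z^n$.

The four corners at a crossing are called $N$, $W$, $E$ and $S$, as in Figure \ref{fig:corners}. Thus $N$ lies between the outgoing edges and $S$ between the incoming ones. Let $m(f)$ be the number of $N$ corners of a face $f$. Along the boundary of $f$ the direction of the edges changes exactly at the $N$ and $S$ corners, and these alternate. Hence $m(f)$ is also the number of $S$ corners of $f$. We set
$$\sigma(f)=1-m(f)\quad\text{for }f\neq f_\infty,\qquad\sigma(f_\infty)=-1-m(f_\infty)\:.$$

\begin{figure}[ht]
\centering
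\begin{tikzpicture}[scale=0.9]
\draw[thick,->] (-1,-1)--(1,1);
\draw[thick] (1,-1)--(0.15,-0.15);
\draw[thick,->] (-0.15,0.15)--(-1,1);
\node at (0,0.7) {$N$}; \node at (0,-0.7) {$S$};
\node at (-0.7,0) {$W$}; \node at (0.7,0) {$E$};
\draw[thick,->] (3,0.5)--(4,0.5) arc (90:0:1) arc (180:90:1)--(7,0.5);
\end{tikzpicture}
\caption{The corners of a positive crossing, and a right spike.}
\label{fig:corners}
\end{figure}

We think of an integer-valued function $k$ on the edges as sending $k(e)$ units across $e$, from the face on its left to the face on its right. Let $\dv k(f)$ be the net amount leaving $f$. We call $k$ a \emph{flow} if $\dv k=\sigma$, and a \emph{double flow} if $\dv k=2\sigma$. Its \emph{cost} is the vector $\|k\|$ with entries
$$\|k\|_i=\sum_{e\text{ of colour }i}|k(e)|\:.$$

A \emph{dual path} moves from face to face by crossing edges. Its \emph{length} is the vector which counts, for each colour, the edges that it crosses. Sending one unit along the path gives a function whose divergence is $+1$ at the first face and $-1$ at the last one (and zero if they coincide), and whose cost is at most the length.

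Finally, let $\varphi(f)\in\Z^n$ be the vector of winding numbers of the components of $D$ around $f$. Crossing an edge of colour $i$ from right to left adds $\delta_i$ to $\varphi$.

\subsection{Fronts}
We use the standard description of Legendrian curves by wave fronts in the plane. On $\R^3$ consider the positive contact form
$$\sin z\,dx+\cos z\,dy=d(x\sin z+y\cos z)-(x\cos z-y\sin z)\,dz\:.$$
The right-hand side shows that an orientation-preserving diffeomorphism of $\R^3$ takes it to the standard form.

Put $v(\psi)=(\cos\psi,\sin\psi)$. A \emph{front} is a closed plane curve $\gamma$, with real-valued functions $\psi$ and $\lambda$ on its domain such that $\gamma'=\lambda\,v(\psi)$. We require that the zeros of $\lambda$, the \emph{cusps}, are simple, and that $\psi'\neq0$ there. Then $(\gamma,-\psi)$ is an immersed Legendrian curve. If it is embedded, with transverse crossings in the plane, then its Thurston--Bennequin number is, as usual, the writhe minus half the number of cusps. The vector fields $v(-z)$ and $\partial_z$ trivialize the contact planes, so the rotation number is, up to sign, the winding number of $(\lambda,\psi')$ around the origin.

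A \emph{right spike} replaces a short segment by the arc in Figure \ref{fig:corners}. It has one cusp, at which $\psi'<0$, and no crossings. It changes $\psi$ by $-\pi$ and reverses the sign of $\lambda$. Its reflection, the \emph{left spike}, has $\psi'>0$ at the cusp and changes $\psi$ by $+\pi$.

The next proposition says where spikes can be placed. The same kind of bookkeeping appears in Tamassia's method for minimizing the bends of a plane graph \cite{Tamassia}.

\begin{prop}
\label{prop:front}
For every double flow $\kappa$ there is a Legendrian representative $\Lambda$ of $L$ with $\tb(\Lambda)=w-\frac12\|\kappa\|$. If $\kappa=2k$ for a flow $k$, then we can also arrange that $\rot(\Lambda)=0$.
\end{prop}
\begin{proof}
We may assume that the strands are orthogonal at each crossing $c$. Let $\nu_c$ be the unit vector that bisects the corner $N$. For an edge $e$ from $c$ to $c'$, let $\vartheta(e)$ be the total rotation of a unit vector which first turns by $\pm\frac\pi4$ from $\nu_c$ to the tangent of $e$, then follows the tangent along $e$, and finally turns by $\pm\frac\pi4$ to $\nu_{c'}$.

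Walk counterclockwise around a bounded face $f$, and add up the numbers $\pm\vartheta(e)$, with the plus sign when $f$ is on the left of $e$. The tangent of the walk rotates by $2\pi$ in total, and each corner contributes $\frac\pi2$ to this rotation. In our sum, the edges and the $W$ and $E$ corners contribute the same as they do for the tangent of the walk, while each $N$ or $S$ corner contributes $-\frac\pi2$. The sum is therefore
$$2\pi-2\pi m(f)=2\pi\sigma(f)=\pi\dv\kappa(f)\:.$$
So the 1-cochain $\vartheta-\pi\kappa$ vanishes on the boundary of every bounded face. Hence there are real numbers $\psi_c$ with
\begin{equation}
\label{eq:psi}
\psi_{c'}-\psi_c=\vartheta(e)-\pi\kappa(e)\qquad\text{for every edge $e$ from $c$ to $c'$.}
\end{equation}
After adding a constant we have $v(\psi_c)=\pm\nu_c$ at one crossing, and then, by connectedness, at all of them.

Insert $|\kappa(e)|$ small spikes in each edge $e$, using right spikes if $\kappa(e)>0$ and left spikes if $\kappa(e)<0$. At each crossing $c$, put $\psi=\psi_c-\frac\pi4$ on the over-strand and $\psi=\psi_c+\frac\pi4$ on the under-strand. Then $v(\psi)$ is tangent to each strand, and Equation \eqref{eq:psi} says exactly that these values extend continuously along the edges. We obtain a front for every component.

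The height of the lift is $-\psi$, so the over-strand is the higher one at each crossing. The lift $\Lambda$ is thus embedded and has type $L$. Its $i$-th component has writhe $w_i$ and $\|\kappa\|_i$ cusps, which gives the formula for $\tb(\Lambda)$.

If $\kappa=2k$, the spikes on each edge come in consecutive pairs of the same kind. At the two cusps of a pair, the curve $(\lambda,\psi')$ crosses the same half of the axis $\lambda=0$ in opposite directions. Its winding number is then zero.
\end{proof}

We recall three standard facts, for which see \cite{OST} and \cite[Chapter 12]{Book}. Every transverse link is the positive push-off of some Legendrian link $\Lambda$, and its self-linking vector is $\tb(\Lambda)-\rot(\Lambda)$. The Legendrian mirror of $\Lambda$ has the same ordered, oriented link type and the same $\tb$, but opposite $\rot$. Stabilizing the $i$-th component subtracts $\delta_i$ from $\tb$ in the Legendrian case, and $2\delta_i$ from the self-linking vector in the transverse case. In particular, Proposition \ref{prop:front} gives
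\begin{equation}
\label{eq:lower}
F:=\big\{w-\|k\|\::\:k\text{ is a flow}\big\}\subset\SL(L)\:.
\end{equation}

\section{A bound from grid homology}
\label{section:grid}
\subsection{The complex}
In this section $L$ is an arbitrary link. Coefficients are in $\F=\Z/2\Z$. The finite set $P(L)$ satisfies $P(L)=-P(L)$, and it does not change if $L$ is replaced by its mirror image \cite[Section 8]{OSlinks}.

A Legendrian representative $\Lambda$ of $L$ is described by a grid diagram $G$ of the mirror of $L$, say of size $g\geq2$. The complex $GC^-(G)$ is freely generated over $\F[U_1,\dots,U_g]$ by the grid states. Its differential counts the empty rectangles that contain no $X$-marking, with a factor $U_j$ whenever the $j$-th $O$-marking is covered. Each grid state $\mathbf x$ has an Alexander multi-grading $A(\mathbf x)\in(\frac12\Z)^n$. If a rectangle $R$ from $\mathbf x$ to $\mathbf y$ is counted by the differential, then
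\begin{equation}
\label{eq:rectangle}
A_i(\mathbf y)=A_i(\mathbf x)+\#\{\text{$O$-markings of the $i$-th component in }R\}\:.
\end{equation}
We use the following results.
\begin{enumerate}[(G1)]
\item The homology of $GC^-(G)/(U_1=\dots=U_g=0)$ is $\HFL$ of the mirror of $L$, tensored with two-dimensional spaces, each supported in Alexander gradings $0$ and $-\delta_i$ for some $i$ \cite{MOS}.
\item The state $\mathbf x^+$ formed by the upper right corners of the $X$-markings is a cycle, and $2A(\mathbf x^+)=\tb(\Lambda)-\rot(\Lambda)+h$. See \cite{OST} and \cite[Chapter 12]{Book}; the formula is also recorded in \cite[Section 6.3]{Cavallo}.
\item If $G$ represents a knot, then $U_1^d\,\mathbf x^+$ is not a boundary for any $d\geq0$ \cite[Theorem 1.5]{OST}.
\item If $G$ represents a knot, then multiplication by $U_j-U_1$ is null-homotopic through a module map \cite[Section 4.6]{Book}.
\end{enumerate}

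Let $C$ be the complex obtained from $GC^-(G)$ by setting every $U_j$ equal to $1$. It depends on only one of the two sets of markings, a fact which is also used in \cite[Section 3.1]{Cavallo}.

\begin{lemma}
\label{lemma:nonzero}
The cycle $\mathbf x^+$ is not a boundary in $C$.
\end{lemma}
\begin{proof}
Neither $C$ nor $\mathbf x^+$ depends on the $O$-markings, so we may move these and assume that $G$ represents a knot. We divide $GC^-(G)$ successively by $U_2-U_1,\dots,U_g-U_1$. The homotopies in (G4) descend to the quotients, so the long exact sequences show that every step is injective on homology. We arrive at a complex $C'$ over $\F[U]$ in which, by (G3), no $U^d\mathbf x^+$ is a boundary.

The differential of $C'$ preserves $A$, where $U$ has degree $-1$. Suppose that $\mathbf x^+=\partial\sum_j\mathbf y_j$ in $C$. For large $d$, the element
$$U^d\mathbf x^+-\partial\sum_jU^{A(\mathbf y_j)-A(\mathbf x^+)+d}\,\mathbf y_j\in C'$$
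is homogeneous for $A$ and vanishes at $U=1$. It is therefore zero, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bound}}
By Equation \eqref{eq:rectangle}, the states $\mathbf y$ with $A(\mathbf y)\geq A(\mathbf x^+)$ span a subcomplex $C_+$ of $C$. It contains $\mathbf x^+$, so its homology is non-zero by Lemma \ref{lemma:nonzero}.

Filter $C_+$ by $A_1+\dots+A_n$. The filtration is finite, so the associated graded complex also has non-zero homology. This graded complex is the part of $GC^-(G)/(U_1=\dots=U_g=0)$ in multi-gradings $\geq A(\mathbf x^+)$. By (G1), some element of $P(L)$ is greater than or equal to $2A(\mathbf x^+)$. The claim now follows from (G2).\qed

\section{Kauffman states}
\label{section:states}
\subsection{From states to flows}
We return to the positive diagram $D$. Since $D$ is connected, we can renumber the components so that $L_1$ contains an edge $e_1$ of $f_\infty$, and so that each $L_i$ with $i\geq2$ has a crossing $c_i$ with a component $L_{j(i)}$, where $j(i)<i$. Let $f_1$ be the other face adjacent to $e_1$.

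A \emph{Kauffman state} $\mathbf s$ \cite{Kauffman} chooses one corner at each crossing, in such a way that $f_\infty$ and $f_1$ contain no chosen corner and every other face contains exactly one. At a crossing whose over-strand has colour $i$ and whose under-strand has colour $j$, we attach two vectors to each corner:
$$\begin{array}{c|cccc}
&N&W&E&S\\\hline
o&0&0&\delta_i&\delta_i\\
u&0&\delta_j&0&\delta_j
\end{array}$$
Let $o(\mathbf s)$ and $u(\mathbf s)$ be their sums over the corners chosen by $\mathbf s$, and put $d(\mathbf s)=o(\mathbf s)+u(\mathbf s)$.

At any corner, $u-o$ equals the value of $\varphi$ at that corner minus its value at the corner $N$ of the same crossing. All states occupy the same faces, so $u(\mathbf s)-o(\mathbf s)$ does not depend on $\mathbf s$. In other words,
\begin{equation}
\label{eq:d}
d(\mathbf s)=2\,o(\mathbf s)+\text{constant}\:.
\end{equation}
Consider the set
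$$K=\big\{w+\ell-d(\mathbf s)\pm\delta_2\pm\dots\pm\delta_n\big\}\:,$$
where $\mathbf s$ runs over the Kauffman states and the signs are arbitrary.

\begin{lemma}
\label{lemma:states}
Both $K$ and $-K$ are contained in $(F+h)\dn$.
\end{lemma}
\begin{proof}
Fix $\mathbf s$. At each crossing, send one unit from the chosen corner to the corner $N$, along a shortest dual path around the crossing. The length of this path is the value of $o+u$ at the chosen corner. The resulting divergence is $-m(f)$ at $f_1$ and $f_\infty$, and $1-m(f)$ at every other face. Sending one more unit from $f_1$ to $f_\infty$ across $e_1$, we obtain a flow $k$ with $\|k\|\leq d(\mathbf s)+\delta_1$. Hence
$$w+\ell-d(\mathbf s)\pm\delta_2\pm\dots\pm\delta_n\leq w-\big(d(\mathbf s)+\delta_1\big)+h\leq w-\|k\|+h\:.$$
This proves the claim for $K$.

Now send the units to the corners $S$ instead. The divergence is the same, because $m(f)$ also counts $S$ corners. The path at a crossing now has length $\delta_i+\delta_j-o-u$, and the sum of $\delta_i+\delta_j$ over all crossings is $2(w+\ell)$. The total length is thus $d'(\mathbf s)=2(w+\ell)-d(\mathbf s)$. Since $-(w+\ell-d(\mathbf s))=w+\ell-d'(\mathbf s)$, the same inequality proves the claim for $-K$.
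\end{proof}

\subsection{The Heegaard diagram}
For a knot, Ozsv\'ath and Szab\'o \cite{OSalt} built a Heegaard diagram whose generators are the Kauffman states. For a link one adds the ``ladybugs'' of Manolescu \cite{Manolescu}, and admissibility forces some extra generators; compare \cite{OSmatch}. We only need relative Alexander gradings, and we give the full argument.

\begin{prop}
\label{prop:support}
There are $b\in\Z^n$ and $\eta\in\{\pm1\}$ such that $P(L)\subset b+\eta K$.
\end{prop}
\begin{proof}
\emph{The diagram.} Let $H$ be a regular neighbourhood of the plane graph $D$ in $S^3$, and let $\Sigma=\partial H$. We place $L$ inside $H$. The projection sphere meets $\Sigma$ in one circle $\alpha_f$ for each face $f$, and we discard $\alpha_{f_\infty}$.

At each crossing $c$ take a saddle-shaped disc in $H$ that separates the two strands and meets the plane in four segments, running from $c$ to the four corners. Its boundary $\beta_c$ crosses the plane once at each corner. These discs cut $H$ into $n$ solid tori, one around each component of $L$.

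For $i\geq2$ let $e_i$ be an edge of colour $i$ with an end at $c_i$. For every $i\geq1$ let $\mu_i\subset\Sigma$ be a meridian of $e_i$, close to $c_i$ when $i\geq2$. We push a short arc of $L_i$ out of $H$, so that it hops over $\mu_i$. The ends of this arc are the two basepoints of $L_i$.

The plane divides the tube around $e_i$ into an upper and a lower strip. For $i\geq2$, one of these strips is closed off at $c_i$ by an arc of $\beta_{c_i}$, and we put the basepoints on that strip. We surround them with a long thin disc $\mathcal A_i$, whose tip just crosses this arc of $\beta_{c_i}$, as in Figure \ref{fig:finger}. Its boundary $\alpha^i$ meets $\mu_i$ twice and $\beta_{c_i}$ twice, and meets no other curve.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!25] (2,0.35) rectangle (5,1);
\draw[thick] (0,1)--(6.3,1) node[right] {$\alpha_f$};
\draw[thick] (0,-1)--(6.3,-1) node[right] {$\alpha_{f'}$};
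\draw[thick,rounded corners=9pt] (0.9,-0.35) rectangle (5.7,0.35);
\node at (0.5,0) {$\alpha^i$};
\draw[dashed] (2,1.2)--(2,-1.2) node[below] {$\mu_i$};
\draw[dashed] (5,1.2)--(5,-1.2) node[below] {$\beta_{c_i}$};
\fill (1.5,0) circle (0.06); \fill (2.5,0) circle (0.06);
\end{tikzpicture}
\caption{The strip containing the basepoints of $L_i$, for $i\geq2$.}
\label{fig:finger}
\end{figure}

The $\alpha$-curves $\alpha_f,\alpha^i$ and the $\beta$-curves $\beta_c,\mu_i$ cut their respective handlebodies into $n$ balls, each containing one trivial arc of $L$. So they form a $2n$-pointed Heegaard diagram for $L$.

\emph{Admissibility.} Let $\mathcal B_i$ be the component of the complement of the $\beta$-curves that contains the basepoints of $L_i$. As the ambient manifold is $S^3$, a periodic domain with multiplicity zero at the basepoints has the form $\sum_{i\geq2}a_i(\mathcal B_i-\mathcal A_i)$. Put $a_1=0$. The multiplicity is $a_i$ at the points of $\mathcal B_i$ outside the thin discs, and it is $a_{j(i)}-a_i$ on the tip of $\mathcal A_i$. If no multiplicity is negative, then $0\leq a_i\leq a_{j(i)}$, and all the $a_i$ vanish by induction. Hence the diagram is admissible. In particular, every element of $P(L)$ is equal to $2A(\mathbf x)$ for some generator $\mathbf x$.

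\emph{The generators.} Call a generator \emph{standard} if it contains a point of $\alpha^i\cap\mu_i$ for all $i\geq2$. The only $\alpha$-curve that meets $\mu_1$ is $\alpha_{f_1}$, and it does so once. So a standard generator consists of a Kauffman state and a choice of one of the two points of each $\alpha^i\cap\mu_i$.

Suppose that a generator contains a point of $\alpha^i\cap\beta_{c_i}$. Then it also contains the point $\alpha_f\cap\mu_i$, for one of the two faces $f$ adjacent to $e_i$. The tip of $\mathcal A_i$ is a bigon without basepoints, so without changing $A$ we can assume that the point of $\alpha^i\cap\beta_{c_i}$ is the one closer to $\alpha_f$. The two points are then opposite vertices of the shaded rectangle in Figure \ref{fig:finger}, which contains no basepoint. Replacing them with the other two vertices gives a generator with the same multi-grading, and this one contains a point of $\alpha^i\cap\mu_i$. Repeating the process, we see that every generator has the multi-grading of a standard one.

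\emph{The gradings.} The two points of $\alpha^i\cap\mu_i$ are joined by a bigon containing one basepoint of $L_i$. Exchanging them therefore changes $A$ by $\pm\delta_i$.

Now let $\mathbf x$ and $\mathbf x'$ be standard generators that agree on every $\alpha^i$, with Kauffman states $\mathbf s$ and $\mathbf s'$. Let $\varepsilon$ be a 1-cycle that goes from $\mathbf x$ to $\mathbf x'$ along the curves $\alpha_f$ and comes back along the curves $\beta_c$. The difference $A_i(\mathbf x)-A_i(\mathbf x')$ is the algebraic intersection of $L_i$ with a domain joining the two generators. Every $\alpha$- and $\beta$-curve bounds a disc that misses $L$, so this difference is $\lk(\varepsilon,L_i)$, up to a universal sign.

We slide each $\beta$-arc of $\varepsilon$ across its saddle disc, onto the segments that join its ends to $c$. After this $\varepsilon$ lies in the plane, and it meets the projection of $L$ only at crossings, where it passes between the two strands. We compute the linking number by counting with signs the passages of $\varepsilon$ under $L_i$. The corners $E$ and $S$ are exactly those on the right of the over-strand, so
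$$A(\mathbf x)-A(\mathbf x')=-\eta\,\big(o(\mathbf s)-o(\mathbf s')\big)$$
for a universal sign $\eta$. By Equation \eqref{eq:d}, on standard generators $2A$ is a constant plus $-\eta\,d(\mathbf s)\pm\delta_2\pm\dots\pm\delta_n$. This is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{teo:positive}}
Write $P=P(L)$. Proposition \ref{prop:bound} and the inclusion \eqref{eq:lower} give
\begin{equation}
\label{eq:chain}
F+h\subset\SL(L)+h\subset P\dn\:.
\end{equation}

We first show that the vector $b$ of Proposition \ref{prop:support} is zero. We have $P-b\subset\eta K$, and also $P+b\subset-\eta K$, because $P=-P$. By Lemma \ref{lemma:states} and \eqref{eq:chain}, both $P-b$ and $P+b$ lie in $(F+h)\dn\subset P\dn$. Comparing the maxima of the $i$-th coordinate gives $\pm b_i\leq0$ for every $i$. So $b=0$, and we have proved that
\begin{equation}
\label{eq:equal}
P\dn=(F+h)\dn\:.
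\end{equation}

By \eqref{eq:chain} and \eqref{eq:equal}, every $s\in\SL(L)$ is less than or equal to an element of $F$. Both vectors are odd, so $s\in F-2\Z^n_{\geq0}$. The opposite inclusion follows from \eqref{eq:lower} by stabilization. This proves the formula for $\SL(L)$.

The formulas for $\TB(L)$ follow from the inclusions
$$\TB(L)\subset\big\{\tfrac12(s+s')\::\:s,s'\in\SL(L)\big\}\subset\big\{w-\tfrac12\|\kappa\|\::\:\kappa\text{ is a double flow}\big\}\dn\subset\TB(L)\:.$$
The first one holds because $\tb(\Lambda)-\rot(\Lambda)$ and $\tb(\Lambda)+\rot(\Lambda)$ are both in $\SL(L)$. For the second one, choose flows with $s\leq w-\|k\|$ and $s'\leq w-\|k'\|$. Then $k+k'$ is a double flow, and the integer vector $\frac12(s+s')$ is at most $w-\frac12\|k+k'\|$. The third one is given by Proposition \ref{prop:front} and stabilization.\qed

\section{Applications}
\label{section:applications}
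\subsection{The Thurston norm}
\begin{proof}[Proof of Corollary \ref{cor:norm}]
The first statement follows from Theorem \ref{teo:positive} and Equation \eqref{eq:equal}. They also show that $\TB(L)$ and $\SL(L)$ have the same convex hull, namely $\conv(P(L))-h-\R^n_{\geq0}$. This polyhedron is determined by its support function on $\R^n_{\geq0}$.

If $n\geq2$, every component has positive linking number with some other one, so $L$ has no split unknotted component. For such links, Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OSnorm} proved that
$$\max_{q\in P(L)}p\cdot q=x(p)+\sum_{i=1}^n|p_i|\:.$$
For $p\geq0$, the maximum of $p\cdot(t+\ell)$ over $t\in\Delta(L)$ is therefore $x(p)$.
\end{proof}

As an example, take the four-crossing diagram of the negative $(2,4)$ torus link, and reverse one component to make it positive. Here $w=0$. We have $\sigma=1$ on the four bigons, $\sigma=-1$ on the bounded square and $\sigma=-3$ on $f_\infty$. The minimal costs of flows are $(1,3)$ and $(3,1)$. So the maximal elements of $\TB(L)$ are $(-1,-3)$, $(-2,-2)$ and $(-3,-1)$, in agreement with \cite{BI}.

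\subsection{Proof of Theorem \ref{teo:realization}}
List the elements of $V$ as $v_1,\dots,v_r$ with $r\geq2$, repeating one if necessary. Choose $y,M\in\Z^n$ so that all the coordinates of the vectors
$$y_j=y-v_j\qquad\text{and}\qquad M-y_j$$
are positive.

\emph{The diagram.} Draw two concentric circles, the outer one counterclockwise and the inner one clockwise. Between them draw $r$ disjoint counterclockwise ovals, each tangent to both circles, as in Figure \ref{fig:necklace}. The orientations agree at the $2r$ points of tangency. Let $f_0$ be the inner disc and let $Z_1,\dots,Z_r$ be the interiors of the ovals, in cyclic order. Let $Y_j$ be the region between $Z_j$ and $Z_{j+1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) circle (2); \draw[thick] (0,0) circle (0.8);
\foreach \t/\j in {90/1,210/2,330/3}{
 \draw[thick] (\t:1.4) circle (0.6);
 \node at (\t:1.4) {$Z_{\j}$};
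 \node at (\t+60:1.4) {$Y_{\j}$};
 \fill (\t:0.8) circle (0.09); \fill (\t:2) circle (0.09);}
\node at (0,0) {$f_0$}; \node at (2.3,1.4) {$f_\infty$};
\end{tikzpicture}
\caption{The case $r=3$. Each arc becomes a bundle of strands and each dot becomes a positive braid.}
\label{fig:necklace}
\end{figure}

Every arc between consecutive points of tangency lies on the boundary of exactly one $Y_j$. We replace it with a bundle of parallel, coherently oriented, coloured strands. The numbers of strands of the various colours are the coordinates of $y_j$ if the arc lies on one of the concentric circles, and those of $M-y_j$ if it lies on an oval.

The two arcs that enter a point of tangency border the same $Y_j$, and there is one of each kind. The same is true of the two arcs that leave it. So $M_i$ strands of colour $i$ enter and $M_i$ leave. We join them by a positive braid that matches the colours and contains every Artin generator. Every permutation that matches the colours is realized by such a braid, since we can append a full twist.

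We can choose the permutations so that each colour forms a single component. Indeed, if two components of the same colour pass through a common braid, then changing its permutation by a transposition merges them. When no such pair is left, each braid meets only one component of each colour. As every bundle contains every colour, and the bundles connect all the braids, this component is the same for all of them. We obtain a connected positive diagram $D$ of an $n$-component link $L$.

\emph{The faces.} The regions $f_0$, $f_\infty$, $Z_j$ and $Y_j$ give faces of $D$. The first three kinds have only $W$ and $E$ corners, while each $Y_j$ has two $N$ corners. Every other face runs between two adjacent strands, from a crossing in that position to the next one, either inside a braid or along one bundle. Here we use that each braid contains every generator. Such a face has exactly one $N$ corner. Therefore $\sigma$ vanishes except on the following faces:
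$$\begin{array}{c|cccc}
&f_0&Z_j&Y_j&f_\infty\\\hline
\sigma&1&1&-1&-1\\
\varphi&0&M&y_j&0
\end{array}$$

\emph{The flows.} Put $B=\sum_{l=1}^r(M-y_l)$. We claim that each vector $B+2y_j$ is the cost of a flow, and that the cost of any flow is at least $B+2y_j$ for some $j$.

For the first part, send one unit from each $Z_l$ to $Y_l$, and one unit from $f_0$ through $Y_j$ to $f_\infty$, always going straight across the bundles. This is a flow of cost $B+2y_j$.

For the second part, let $k$ be a flow. Like every integral flow in a network, it decomposes without cancellation into paths and cycles. So there are $r+1$ dual paths, of total length at most $\|k\|$, which start at $f_0,Z_1,\dots,Z_r$ and end at $f_\infty,Y_1,\dots,Y_r$ in some order. In each coordinate, the length of a dual path is at least the absolute value of the change of $\varphi$ between its ends.

If the path from $f_0$ ends at $Y_j$, then the total length is at least
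$$y_j+M+\sum_{l\neq j}(M-y_l)=B+2y_j\:.$$

Otherwise the path from $f_0$ ends at $f_\infty$, and the other paths have total length at least $B$. Consider a simple closed curve $\rho$ through $Z_1,Y_1,Z_2,\dots,Z_r,Y_r$ which goes straight across the $2r$ bundles on the ovals. It separates $f_0$ from $f_\infty$. If two adjacent faces both miss $\rho$, then so do their common edges, and the faces lie on the same side of $\rho$. Hence the path from $f_0$ visits a face $f$ that meets $\rho$. The function $\varphi$ is non-decreasing along $\rho$ from each $Y_j$ to the two neighbouring ovals, so $\varphi(f)\geq y_j$ for some $j$. Since $\varphi$ vanishes at both ends of the path, its length is at least $2y_j$. This proves the claim.

Finally, put $a=w-B-2y$, so that $w-(B+2y_j)=a+2v_j$. The claim says that $a+2V\subset F\subset(a+2V)\dn$. All the elements of $F$ are odd, so Theorem \ref{teo:positive} gives $\SL(L)=a+2\cdot(V\dn)$. Taking midpoints gives the formula for $\TB(L)$, and taking the convex hull gives the one for $\Delta(L)$.\qed

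\subsection{The questions of Baader and Ishikawa}
\begin{proof}[Proof of Corollary \ref{cor:BI}]
We apply Theorem \ref{teo:realization} three times.

i) Take $V=\{(j,-j^2)\::\:0\leq j\leq m\}$. These points lie on the graph of a decreasing, strictly concave function, so each of them gives a vertex of $\Delta(L)$. The polytope has $m$ bounded sides and two unbounded ones.

ii) Take $V=\{(2m,0),(0,2m)\}$. The maximal elements of $\TB(L)-a$ are $(4m,0)$, $(2m,2m)$ and $(0,4m)$, while $\Delta(L)-a$ is given by the inequalities $t_1\leq4m$, $t_2\leq4m$ and $t_1+t_2\leq4m$. The points $(2m+i,j)$ with $1\leq i,j\leq m$ satisfy these inequalities, but none of them lies below a maximal element.

iii) Take $V=W\cup\{q\}$, where $q=(2m+1)(\delta_1-\delta_2)$. Then $V+V$ is the union of $W+W$, $q+W$ and $\{2q\}$. A point of $q+Q$ does not lie below any element of $W+W$, because of its first coordinate. It does not lie below $2q$ either, because of its second coordinate. Hence $(V+V)\dn\cap(q+Q)=q+W$, and we can take $b=a+q$.
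\end{proof}

\end{document}
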